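\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\m}{\mathsf m}
\newcommand{\w}{\mathsf w}
\newcommand{\cur}{\mathsf J}
\newcommand{\lft}{\mathbf l}
\newcommand{\rgt}{\mathbf r}
\newcommand{\eps}{\varepsilon}
\newcommand{\tot}{\mathrm{tot}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{A Short Proof of the Absence of Normal Heat Conduction in Strongly Disordered Quantum Chains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
De Roeck, Giacomin, Huveneers and Pro\'sniak showed that the heat current through a strongly disordered, interacting spin chain of length $L$ decays faster than $1/L$, because rare stretches of the chain are many-body localized. We give a short, self-contained proof of both facts. It is a KAM iteration that propagates one inequality and uses no diagrams.
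\end{abstract}

\section{Introduction}

Disorder can stop the transport of independent particles \cite{Anderson}. It was argued in \cite{Basko,Gornyi} that this effect survives weak interactions, and Imbrie \cite{Imbrie} gave a mathematical treatment for spin chains under an assumption on level statistics. De Roeck, Giacomin, Huveneers and Pro\'sniak \cite{DGHP} obtained a result that needs no such assumption. They proved that a chain with small coupling $\gamma$ is diagonalized by a quasi-local unitary with probability at least $e^{-\gamma^{c'}L}$, and they deduced that its conductivity vanishes.

As far as we know, theirs is the only proof of these statements, and it is long. Here we prove the same two theorems, for the same class of Hamiltonians and with bounds of the same form. Three comments precede the precise statements.

\subsection{The Simplification}

The proof in \cite{DGHP} expands the Hamiltonian in diagrams, each carrying a product of small denominators from all earlier scales. These products are estimated jointly. This requires equivalence classes of diagrams, a choice of independent integration variables, smooth extensions across the resonant set and a cluster expansion.

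We never estimate such a product. Each step divides only by denominators above a threshold and leaves the other matrix elements for later. The size of an operator is measured by summing a small power of its matrix elements. In this measure division is cheap, while the part left for later is small by Markov's inequality, applied to digits of the disorder that have not yet been used. The only other analytic tool is Cauchy's estimate.

\subsection{Spatial Dimension and Many-Body Localization}

To know a denominator with accuracy $\eta$, we must know the spins within a distance of order $\log(1/\eta)$ of the flipped ones. On a chain, summing over these spins costs a small power of $1/\eta$. In higher dimension the cost exceeds every power and our argument fails, in agreement with the heuristics of \cite{DH17}. Like \cite{DGHP}, we make no claim about localization for typical disorder in a long chain.

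\subsection{Earlier Mathematical Work}

The iteration of local rotations comes from \cite{Imbrie,DGHP}. So does the insight that a non-resonance condition must bound amplitudes and not only denominators. Both works apply Markov's inequality to fractional moments of individual diagrams; fractional moments in localization theory go back to \cite{AM}. Our geometric series for the generators does the job of the gap diagrams of \cite{DGHP}. The deduction of Theorem~\ref{thm:current} from Theorem~\ref{thm:local} follows \cite{DGHP}, and rests on the rare-region mechanism of \cite{Agarwal}.

Several other devices are borrowed. Keeping resonant terms in the Hamiltonian is usual in normal form theory; see \cite{DH14} for quantum lattice systems. Analyticity in the parameters on shrinking complex neighborhoods is standard in KAM theory \cite{Poschel}. Fresh randomness at each scale is supplied by the hierarchical expansions of \cite{Chulaevsky}, in a different setting. Rotations are applied one interval at a time in \cite{FP}. Lemma~\ref{lem:prob} ends with the argument of the Lov\'asz local lemma \cite{EL}, and Lemma~\ref{lem:gates} is a discrete form of the iteration of Lieb and Robinson \cite{LR}. What we believe to be new is the use of the fractional sum \eqref{eq:mass} as the norm of the iteration, together with the condition \eqref{eq:NR} on the resonant part.

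Simpler schemes that stop at finite order appear in \cite{DHMP,Sun}. They give slow dynamics but not the theorems below. The diagrammatic approach is introduced in the notes \cite{Huveneers} and tested numerically in \cite{SS}.

\section{Model and Main Results}

\subsection{Model}

Let $\Lambda_L=\{1,\dots,L\}$, and let $X_x,Z_x$ be the Pauli matrices at site $x$, acting on $(\mathbb C^2)^{\otimes L}$. The letters $I,J,K$ denote non-empty intervals of $\Lambda_L$. We write $|I|$ for the number of sites in $I$ and $I_n=\{x\in\Lambda_L:\dist(x,I)\le n\}$. An operator is \emph{supported in} $I$ if it acts as the identity on the other sites. It is \emph{diagonal} if it commutes with every $Z_x$, and $\diag$ denotes the diagonal part. The Hamiltonian is
\begin{equation}\label{eq:H}
H=\sum_{x=1}^L\theta_xZ_x+\sum_{x=1}^{L-1}\kappa_xZ_xZ_{x+1}+\sum_I(\gamma/2)^{|I|}W_I .
\end{equation}
The fields $\theta_x$ are independent and uniform on $[0,1]$, and everything else is deterministic. The $\kappa_x$ are real with $|\kappa_x|<C_\kappa$. Each $W_I$ is Hermitian and supported in $I$, with $\|W_I\|\le1$. Constants depend on $C_\kappa$ only.

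Put $E_{\{x\}}=\theta_xZ_x$, $E_{\{x,x+1\}}=\kappa_xZ_xZ_{x+1}$, and $E_I=0$ for $|I|>2$. Then $H=\sum_IH_I$ with $H_I=E_I+(\gamma/2)^{|I|}W_I$.

\subsection{Result on Many-Body Localization}

\begin{theorem}\label{thm:local}
There are constants $\gamma_0,c,c'>0$ such that, for all $0<\gamma<\gamma_0$ and all $L$, the following holds with probability at least $e^{-\gamma^{c'}L}$. There is a unitary $U$ such that $U^\dagger HU$ is diagonal and such that, for every interval $I$ and every operator $O$ supported in $I$,
\[
UOU^\dagger=\sum_{n\ge0}O_n,\qquad U^\dagger OU=\sum_{n\ge0}O_n',
\]
where $O_n,O_n'$ are supported in $I_n$ and $\|O_n\|,\|O_n'\|\le\gamma^{cn}\|O\|$.
\end{theorem}

In particular, the operators $UZ_xU^\dagger$ are then a complete family of quasi-local integrals of motion.

\subsection{Result on Absence of Heat Conduction}

A choice of baths $B$ consists of two finite-dimensional Hilbert spaces, with Hermitian operators $H_{B,\lft},V_{B,\lft}$ on the first and $H_{B,\rgt},V_{B,\rgt}$ on the second, such that $\|V_{B,\lft}\|,\|V_{B,\rgt}\|\le1$. Define
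\begin{align*}
H_\tot&=H_{B,\lft}+V_{B,\lft}\otimes X_1+H+V_{B,\rgt}\otimes X_L+H_{B,\rgt},\\
H_\lft&=H_{B,\lft}+V_{B,\lft}\otimes X_1+\sum_{\min I\le L/2}H_I .
\end{align*}
The current is $\cur=\mathrm i[H_\tot,H_\lft]$, and we write $O(t)=e^{\mathrm itH_\tot}Oe^{-\mathrm itH_\tot}$. With $\varrho$ running over all density matrices of the coupled system, let
\[
\langle\cur^{(L)}\rangle_{\mathrm{ne}}=\limsup_{T\to\infty}\;\sup_B\;\sup_\varrho\;\frac1T\int_0^T\mathrm{Tr}[\varrho\,\cur(t)]\,dt .
\]

\begin{theorem}\label{thm:current}
The constants in Theorem~\ref{thm:local} can be chosen so that, for some constant $C$, all $0<\gamma<\gamma_0$ and all $L\ge3$,
\[
\mathbb P\Big(\big|\langle\cur^{(L)}\rangle_{\mathrm{ne}}\big|\le CL^{-\frac c5\log(1/\gamma)}\Big)\;\ge\;1-\exp\Big(-\frac{L^{1-\gamma^{c'}}}{\log L}\Big).
\]
Moreover, $\mathbb E\big(L\langle\cur^{(L)}\rangle_{\mathrm{ne}}\big)\to0$ as $L\to\infty$.
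\end{theorem}

\begin{remark}
The proof gives $c=1/1600$ and $c'=10^{-4}$. We have not optimized these values.
\end{remark}

\begin{remark}
For $L\le2$ the bound on the current holds trivially if $C$ may depend on $\gamma$, because $\|\cur\|$ is bounded. This is how \cite{DGHP} treats all bounded lengths. For $L\ge3$ our $C$ does not depend on $\gamma$.
\end{remark}

\section{Outline of the Paper}

Sections~\ref{sec:prelim} to~\ref{sec:next} construct the iteration, and Section~\ref{sec:main} derives the theorems. The present section is only a guide.

At each scale the Hamiltonian has the form $D+V$, where $D$ is diagonal. The size $\eps$ of $V$ is measured by summing the $s$-th powers of its matrix elements, with $s$ small and with a weight that grows exponentially in the range. We call this the \emph{mass}. The disorder has been revealed up to an accuracy $\rho$, and the bound on the mass holds uniformly over the digits still hidden.

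Choose a threshold $\eta\ll\rho$ and reveal the disorder to an accuracy much finer than $\eta$. A given denominator is smaller than $\eta$ with probability of order $\eta/\rho$. The matrix elements were bounded \emph{before} the new digits were drawn, so the expected fraction of the mass carried by resonant elements is also of order $\eta/\rho$. This holds however many elements there are and however they are correlated. We leave the resonant elements in place and rotate the others away. Schematically, the new mass is
\[
\eps'\;\approx\;\eta^{-Cs}\big(\eps^2+(\eta/\rho)\,\eps\big).
\]
If $\eps$ and $\eta/\rho$ are fixed powers of $\eta$, and $s$ is small enough, this converges faster than exponentially.

The threshold does not depend on the length of a transition, so division does not lower the spatial decay rate. A threshold that is exponentially small in the length lowers this rate by a fixed amount at every scale. That loss is the difficulty which the diagrams of \cite{Imbrie,DGHP} are designed to overcome.

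\section{Technical Preliminaries}\label{sec:prelim}

\subsection{Parameters and Scales}

Set $s=1/400$, $\lambda_0=\gamma^{-1/50000}$ and $\lambda_{k+1}=\lambda_k^{3/2}$. The mass, the accuracy and the threshold at scale $k$ are
\[
\eps_k=\lambda_k^{-120},\qquad\rho_k=\lambda_k^{-300},\qquad\eta_k=\lambda_k^{-400}.
\]
Note that $\eta_k^{-s}=\lambda_k$. The decay rates are
\[
\mu_0=\log\lambda_0,\qquad\mu_{k+1}=\mu_k-1/\lambda_k ,
\]
and $R_k$ is the least integer with $e^{\mu_kR_k}\ge\lambda_k^5$.

We take $\gamma_0$ small, so that $\lambda_0$ exceeds a large constant, and we use this without comment. In particular $4\le\lambda_0/2\le e^{\mu_k}\le\lambda_0\le\lambda_k$. Hence $4^{R_k}\le e^{\mu_kR_k}\le\lambda_k^6$, and so
\begin{equation}\label{eq:R}
4^{R_k}e^{2\mu_kR_k}\le\lambda_k^{18},\qquad(R_k+1)^2\le\lambda_k .
\end{equation}

A \emph{cube of scale $k$} is a dyadic cube in $[0,1)^L$ whose side lies in $(\rho_k/2,\rho_k]$. For such a cube $Q$, let $\widehat Q\subset\mathbb C^L$ be the open polydisc of radius $\rho_k$ with the same center. It contains $Q$. If $Q'\subset Q$ has a later scale, then $\widehat{Q'}$ lies in the polydisc of radius $3\rho_k/4$ about the center of $Q$.

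\subsection{Operators and Their Mass}

Fix a cube $Q$. A \emph{term on $I$} is an operator $F=F(\theta)$ supported in $I$ that is bounded and analytic for $\theta\in\widehat Q$ and depends only on $(\theta_x)_{x\in I}$. The interval $I$ is part of the data and need not be minimal. We write $F(\sigma,\sigma')$, with $\sigma,\sigma'\in\{\pm1\}^I$, for the matrix elements in the $Z$ basis, and $F(\sigma)=F(\sigma,\sigma)$. The \emph{mass} of $F$ is
\begin{equation}\label{eq:mass}
\m(F)=\m_Q(F)=\sum_{\sigma,\sigma'\in\{\pm1\}^I}\;\sup_{\theta\in\widehat Q}|F(\sigma,\sigma')|^s .
\end{equation}
It does not increase when we pass to a subcube or replace some matrix elements by zero.

\begin{lemma}\label{lem:mass}
Let $F$ and $G$ be terms on $I$ and $J$ respectively.
\begin{enumerate}
\item We have $\|F(\theta)\|\le\m(F)^{1/s}$ on $\widehat Q$, and $\m(tF)=|t|^s\m(F)$ for $t\in\mathbb C$. If $I=J$, then $\m(F+G)\le\m(F)+\m(G)$.
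\item Regarded as a term on $K\supset I$, $F$ has mass $2^{|K|-|I|}\m(F)$.
\item If $I\cap J\ne\varnothing$, then $FG$ is a term on $I\cup J$ and $\m(FG)\le\m(F)\m(G)$.
\item If in addition $\m(F)\le1/4$, then, for the terms on $I\cup J$,
\begin{align*}
\m(e^FGe^{-F}-G)&\le4\,\m(F)\,\m(G),\\
\m(e^FGe^{-F}-G-[F,G])&\le8\,\m(F)^2\,\m(G).
\end{align*}
\end{enumerate}
\end{lemma}

\begin{proof}
Item 1 follows from $(\sum a_i)^s\le\sum a_i^s$ for $a_i\ge0$, and item 2 is immediate. For item 3, take configurations on $I\cup J$ and write
\[
(FG)(\sigma,\sigma'')=\sum_{\sigma'}F(\sigma_I,\sigma'_I)\,G(\sigma'_J,\sigma''_J),
\]
where $\sigma'$ agrees with $\sigma$ outside $I$ and with $\sigma''$ outside $J$. Such a triple $(\sigma,\sigma',\sigma'')$ is determined by the four restrictions displayed. Each product of an element of $F$ with an element of $G$ therefore occurs at most once, and item 3 follows. For item 4, expand $e^FGe^{-F}=\sum_n\ad_F^nG/n!$, where $\ad_FG=[F,G]$. The $n$-th summand has mass at most $(2\m(F))^n\m(G)$ for $n\ge1$. Sum over $n\ge1$ or $n\ge2$.
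\end{proof}

By item 1, a series of terms on $I$ with summable masses converges uniformly to a term on $I$.

\section{Inductive Bounds}\label{sec:inductive}

We will select \emph{admissible} cubes at every scale, each lying in an admissible cube of the previous scale. An admissible cube $Q$ of scale $k$ carries a term $V_I^{(k)}$ on each interval $I$. These terms are Hermitian for real $\theta$ and satisfy
\begin{equation}\label{eq:ind}
\m_Q\big(V_I^{(k)}\big)\le\eps_k\,e^{-\mu_k|I|}.
\end{equation}
This is the only estimate that we propagate. Using the terms carried by the larger cubes that contain $Q$, we define on $\widehat Q$
\[
D_I^{(k)}=E_I+\sum_{j<k}\diag V_I^{(j)},\qquad H^{(k)}=\sum_I\big(D_I^{(k)}+V_I^{(k)}\big).
\]
All cubes of scale $0$ are admissible, with $V_I^{(0)}=(\gamma/2)^{|I|}W_I$. Then $H^{(0)}=H$, and \eqref{eq:ind} holds because
\[
\m\big(V_I^{(0)}\big)\le(4\gamma^s)^{|I|}=(4\lambda_0^{-125})^{|I|}\le\lambda_0^{-120-|I|}.
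\]

\begin{proposition}\label{prop:step}
Suppose the construction has been carried out up to scale $k$, and let $Q$ be admissible of scale $k$. A fraction at least $\exp(-\lambda_k^{-7}L)$ of the cubes $Q'\subset Q$ of scale $k+1$ can be made admissible in the following way. Each of them carries terms $V_K^{(k+1)}$ as above and terms $A_K^{(k)}$, skew-Hermitian for real $\theta$, such that
\begin{equation}\label{eq:Abound}
\m_{Q'}\big(A_K^{(k)}\big)\le\lambda_k^{-98}|K|\,e^{-\mu_k|K|}
\end{equation}
and
\[
S_kH^{(k)}S_k^{-1}=H^{(k+1)},\qquad\text{where}\quad S_k=\prod_K\exp A_K^{(k)}
\]
with the product taken in a fixed order.
\end{proposition}

The proof occupies the rest of this section and the next three. We fix $Q$, drop the index $k$, and write $D=\sum_ID_I$ and $V=\sum_IV_I$. For a term $F$ on $I$ we use the weighted mass
\[
\w(F)=e^{\mu|I|}\m(F).
\]
Thus \eqref{eq:ind} reads $\w_Q(V_I)\le\eps$. We first record what it implies for $D$.

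\begin{lemma}\label{lem:D}
For every site $x$, every configuration $\sigma$ and every $\theta\in\widehat Q$,
\[
\sum_{J\ni x}\w_Q(D_J)\le\lambda^3,\qquad\sum_J\Big|\frac{\partial(D_J-E_J)(\sigma)}{\partial\theta_x}\Big|\le\frac12 .
\]
\end{lemma}

\begin{proof}
At most $n$ intervals of $n$ sites contain $x$. The $E_J$ contribute at most $4\lambda+8C_\kappa^s\lambda^2$ to the first sum. Since $\mu\le\mu_j-1/\lambda_j$ for $j<k$, the other terms contribute at most
\[
\sum_{j<k}\eps_j\sum_{n\ge1}ne^{-n/\lambda_j}\le\sum_{j<k}\eps_j\lambda_j^2\le1 .
\]
Only intervals $J\ni x$ contribute to the second sum. The term $V_J^{(j)}$ is analytic on a polydisc that extends at least $\rho_j/4$ beyond $\widehat Q$. Cauchy's estimate and \eqref{eq:ind} bound the sum by
\[
\sum_{j<k}\frac4{\rho_j}\sum_{n\ge1}n\big(\eps_je^{-\mu_jn}\big)^{400}\le\frac12 .\qedhere
\]
\end{proof}

\section{Probabilistic Estimates}\label{sec:prob}

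\subsection{Resonant Transitions}

Call $I$ \emph{short} if $|I|\le\lambda^2$, and put $\bar I=I_R$. For short $I$ we regard $V_I$ as a term on $\bar I$ in this section and the next. By Lemma~\ref{lem:mass} and \eqref{eq:R}, its weighted mass as a term on $\bar I$ is at most $\lambda^{18}\eps$.

A \emph{transition} of $I$ is a pair $\sigma\ne\sigma'$ in $\{\pm1\}^{\bar I}$ that agree outside $I$. Its \emph{denominator} is
\[
\Delta_I(\sigma,\sigma')=\sum_{J\subset\bar I}\big(D_J(\sigma)-D_J(\sigma')\big).
\]
It depends only on $(\theta_x)_{x\in\bar I}$ and is real for real $\theta$. By Lemma~\ref{lem:D},
\begin{equation}\label{eq:deriv}
\Big|\frac{\partial\Delta_I(\sigma,\sigma')}{\partial\theta_x}-(\sigma_x-\sigma'_x)\Big|\le1\qquad\text{on $\widehat Q$, for }x\in\bar I .
\end{equation}

Let $Q'\subset Q$ have scale $k+1$. A transition is \emph{resonant} for $Q'$ if $|\Delta_I|\le\eta$ at the center of $Q'$. This notion is symmetric in $\sigma,\sigma'$. On $\widehat{Q'}$, the denominator differs from its central value by at most $3|\bar I|\rho_{k+1}\le6\lambda^{-448}\le\eta/2$. Therefore, everywhere on $\widehat{Q'}$,
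\begin{equation}\label{eq:dichotomy}
|\Delta_I|\le2\eta\ \text{ for resonant transitions},\qquad|\Delta_I|\ge\eta/2\ \text{ for the others}.
\end{equation}
Sorting the matrix elements accordingly gives a decomposition into terms on $\bar I$,
\[
V_I=\diag V_I+V_I^{\mathrm{res}}+V_I^{\mathrm{nr}},
\]
all Hermitian for real $\theta$. We \emph{select} $Q'$ if
\begin{equation}\label{eq:NR}
\w_Q(V_I^{\mathrm{res}})\le\lambda^{-72}\eps\qquad\text{for all short }I .
\end{equation}
The suprema in this mass are over the large polydisc $\widehat Q$. The left side therefore depends on $Q'$ only through the set of resonant transitions.

\subsection{Fraction of Selected Cubes}

\begin{lemma}\label{lem:prob}
A fraction at least $\exp(-\lambda^{-7}L)$ of the cubes $Q'\subset Q$ is selected.
\end{lemma}

\begin{proof}
Draw $\theta$ uniformly in $Q$, and let $Q'$ be the cube of scale $k+1$ that contains it. Fix a transition and a site $x$ with $\sigma_x\ne\sigma_x'$. By \eqref{eq:deriv}, the denominator is monotone in $\theta_x$, with slope at least $1$ in absolute value. The side of $Q$ exceeds $\rho/2$. By \eqref{eq:dichotomy}, the transition is resonant with probability at most $4\eta/(\rho/2)=8\lambda^{-100}$.

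Summing over transitions gives
\[
\mathbb E\,\w_Q(V_I^{\mathrm{res}})\le8\lambda^{-100}\cdot\lambda^{18}\eps .
\]
By Markov's inequality, \eqref{eq:NR} fails for a given $I$ with probability at most $8\lambda^{-10}$.

Let $\mathcal B_x$ be the event that \eqref{eq:NR} fails for some short $I$ with $\min I=x$. Its probability is at most $p=8\lambda^{-8}$, and it depends only on the $\theta_y$ with $x-R\le y\le x+\lambda^2+R$. With $d=\lceil2\lambda^2\rceil$, it is thus independent of the family $(\mathcal B_y)_{y\le x-d}$.

Let $g_x$ be the probability that no $\mathcal B_y$ with $y\le x$ occurs, so that $g_x=1$ for $x\le0$. We claim that $g_x\ge(1-2p)g_{x-1}$. If this holds at all earlier sites, then
\[
g_{x-1}-g_x\le p\,g_{x-d}\le p\,(1-2p)^{-d}g_{x-1}\le2p\,g_{x-1},
\]
because $2pd\le1/2$. This proves the claim, and $g_L\ge(1-2p)^L\ge\exp(-\lambda^{-7}L)$.
\end{proof}

From now on $Q'$ is a selected cube, and all masses are taken on $\widehat{Q'}$.

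\section{Generators}\label{sec:gen}

\begin{lemma}\label{lem:gen}
There are terms $A_K$, skew-Hermitian for real $\theta$, such that
\begin{equation}\label{eq:gen}
\sum_K[A_K,D]=-\sum_{I\text{ short}}V_I^{\mathrm{nr}},\qquad\text{and}\qquad\sum_{K'\subset K}4\,\w(A_{K'})\le\lambda^{-98}|K|\quad\text{for all }K .
\end{equation}
\end{lemma}

\begin{proof}
Fix a short $I$. For $n\ge-1$, let $G_n$ be the term on $\bar I$ obtained by dividing each non-resonant element of $V_I^{\mathrm{nr}}$ by $\Delta_I^{n+1}$. By \eqref{eq:dichotomy} and $(2/\eta)^s\le2\lambda$,
\[
\w(G_n)\le(2\lambda)^{n+1}\lambda^{18}\eps .
\]
Let $\mathcal F$ be the set of intervals that meet $I$ but are not contained in $\bar I$. Define
\begin{equation}\label{eq:series}
A^I=\sum_{n\ge0}(-1)^n\sum_{J_1,\dots,J_n\in\mathcal F}\ad_{D_{J_n}}\cdots\ad_{D_{J_1}}G_n ,
\end{equation}
and regard each summand as a term on $\bar I\cup J_1\cup\dots\cup J_n$. For real $\theta$ we have $G_n^\dagger=(-1)^{n+1}G_n$, so every summand is skew-Hermitian.

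Each $J\in\mathcal F$ contains an endpoint of $I$ and the $R$ sites of $\bar I$ next to that endpoint. It therefore adds at most $|J|-R$ sites to $\bar I$. By Lemma~\ref{lem:mass}, a summand has weighted mass at most
\[
2\lambda^{19}\eps\prod_{i=1}^n\big(4\lambda\,e^{-\mu R}\,\w(D_{J_i})\big).
\]
By Lemma~\ref{lem:D}, applied to the two endpoints of $I$,
\[
\sum_{J\in\mathcal F}4\lambda\,e^{-\mu R}\,\w(D_J)\le4\lambda\cdot\lambda^{-5}\cdot2\lambda^3\le\frac12 .
\]
Hence the series converges, and the weighted masses of its summands add up to at most $4\lambda^{19}\eps$.

The summands flip spins in $I$ only, so they commute with $D_J$ when $J\cap I=\varnothing$. On them, $\ad_D$ acts as $\mathcal N+\mathcal M$, where $\mathcal N=\sum_{J\subset\bar I}\ad_{D_J}$ and $\mathcal M=\sum_{J\in\mathcal F}\ad_{D_J}$. These two maps commute, and $\mathcal NG_n=G_{n-1}$. The series thus telescopes:
\[
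[D,A^I]=(\mathcal N+\mathcal M)\sum_{n\ge0}(-\mathcal M)^nG_n=G_{-1}=V_I^{\mathrm{nr}} .
\]

Let $A_K$ be the sum of all summands in \eqref{eq:series}, over all short $I$, whose interval is $K$. The identity in \eqref{eq:gen} follows. The terms $A_{K'}$ with $K'\subset K$ come from short intervals $I\subset K$, of which there are at most $\lambda^2|K|$. The sum in \eqref{eq:gen} is therefore at most $16\lambda^{21}\eps|K|\le\lambda^{-98}|K|$.
\end{proof}

In particular \eqref{eq:Abound} holds, and $\m(A_K)\le1/4$.

\section{The Hamiltonian at the Next Scale}\label{sec:next}

Enumerate the intervals as $K_1,\dots,K_N$, and put $S=e^{A_{K_N}}\cdots e^{A_{K_1}}$. We use this product, and not the exponential of the sum, so that each generator is used at most once in the expansion below. With $\phi_K(F)=e^{A_K}Fe^{-A_K}-F$, a term $F$ on $J$ transforms as
\begin{equation}\label{eq:expand}
SFS^{-1}=\sum_{n\ge0}\;\sum_{i_1<\dots<i_n}\phi_{K_{i_n}}\cdots\phi_{K_{i_1}}(F).
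\end{equation}
A summand vanishes unless each of its intervals meets the union of $J$ and the preceding ones. In that case we regard it as a term on $J\cup K_{i_1}\cup\dots\cup K_{i_n}$. By Lemma~\ref{lem:mass}, its weighted mass is at most
\[
\w(F)\,\xi_{K_{i_1}}\cdots\xi_{K_{i_n}},\qquad\text{where }\xi_K=4\,\w(A_K).
\]
Similarly, $\phi_K(F)-[A_K,F]$ has weighted mass at most $\w(F)\,\xi_K^2/2$.

Apply \eqref{eq:expand} to every $D_J$ and every $V_J$. This gives
\[
S(D+V)S^{-1}=D+V+\sum_K[A_K,D]+\sum_K\mathcal R_K .
\]
Here $\mathcal R_K$ collects the following contributions, whenever their interval is $K$:
\begin{enumerate}
\item the summands with $F=V_J$ and $n\ge1$;
\item the summands with $F=D_J$ and $n\ge2$;
\item the differences $\phi_{K'}(D_J)-[A_{K'},D_J]$.
\end{enumerate}
All of them are Hermitian for real $\theta$.

\begin{lemma}\label{lem:rem}
For every $K$, $\;\w(\mathcal R_K)\le96\,\lambda^{-190}e^{|K|/\lambda}$.
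\end{lemma}

\begin{proof}
All intervals that contribute to $\mathcal R_K$ lie in $K$. Put $\Xi=\sum_{K'\subset K}\xi_{K'}$, so that $\Xi\le\lambda^{-98}|K|$ by \eqref{eq:gen}. The products of $\xi$'s over all sets of $n$ subintervals of $K$ add up to at most $\Xi^n/n!$. By \eqref{eq:ind} and Lemma~\ref{lem:D},
\[
\sum_{J\subset K}\w(V_J)\le|K|^2\eps,\qquad\sum_{J\subset K}\w(D_J)\le|K|\lambda^3 .
\]
Consequently
\begin{align*}
\w(\mathcal R_K)&\le|K|^2\eps\,(e^\Xi-1)+|K|\lambda^3\big(e^\Xi-1-\Xi+\Xi^2/2\big)\\
&\le\big(|K|^2\eps\,\Xi+|K|\lambda^3\Xi^2\big)e^\Xi\;\le\;2\lambda^{-193}|K|^3e^{|K|/(2\lambda)}.
\end{align*}
Finally, $|K|^3\le48\lambda^3e^{|K|/(2\lambda)}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:step}]
We declare the selected cubes admissible; their fraction is given by Lemma~\ref{lem:prob}. By \eqref{eq:gen}, the commutators $[A_K,D]$ cancel the non-resonant parts of $V$. The diagonal part of $V$ turns $D^{(k)}$ into $D^{(k+1)}$. Hence $SH^{(k)}S^{-1}=H^{(k+1)}$ if we set
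\[
V_K^{(k+1)}=\mathcal R_K+\sum_{I\text{ short}:\ \bar I=K}V_I^{\mathrm{res}}+\mathbf 1_{\{|K|>\lambda^2\}}\,(V_K-\diag V_K).
\]
The sum has at most $(R+1)^2\le\lambda$ summands. Recall that $\mu_{k+1}=\mu-1/\lambda$. Applying Lemma~\ref{lem:rem}, \eqref{eq:NR} and \eqref{eq:ind} to the three parts respectively, we get
\[
e^{\mu_{k+1}|K|}\,\m\big(V_K^{(k+1)}\big)\le96\lambda^{-190}+\lambda^{-191}+\lambda^{-120}e^{-\lambda}\le\lambda^{-180}=\eps_{k+1}.
\]
This is \eqref{eq:ind} at scale $k+1$.
\end{proof}

\section{Proof of Main Theorems}\label{sec:main}

Put $q=\lambda_0^{-250}=\gamma^{1/200}$. We prove Theorem~\ref{thm:local} with $q^n$ in place of $\gamma^{cn}$. This is stronger than the claim for $c=1/1600$.

\subsection{Locality of a Product of Rotations}

\begin{lemma}\label{lem:gates}
Let $A_1,\dots,A_M$ be skew-Hermitian operators supported in intervals $K_1,\dots,K_M$, and suppose that
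\begin{equation}\label{eq:gates}
\sum_{t:\,K_t\ni x}\|A_t\|\,q^{-|K_t|}\le\frac18\qquad\text{for all }x .
\end{equation}
Let $S=e^{A_M}\cdots e^{A_1}$, and let $O$ be supported in an interval $I$. Then $SOS^\dagger=\sum_{n\ge0}O_n$, with $O_n$ supported in $I_n$ and $\|O_n\|\le q^n\|O\|$.
\end{lemma}

\begin{proof}
We conjugate by one factor at a time and keep the result as a sum of pieces, each with an interval that supports it. At the start there is one piece, $O$, with interval $I$.

Consider a piece $F$ with interval $J$. If $K_t\subset J$ or $K_t\cap J=\varnothing$, replace $F$ by $e^{A_t}Fe^{-A_t}$, keeping the interval $J$. The norm is unchanged. Otherwise $K_t$ contains an endpoint of $J$. We then keep $F$ and add the \emph{extension} $e^{A_t}Fe^{-A_t}-F$, with interval $J\cup K_t$ and norm at most $2\|A_t\|\|F\|$.

A final piece is labelled by the times $t_1<\dots<t_j$ of its extensions. It is supported in $I_n$ with $n=\sum_i|K_{t_i}|$, and its norm is at most $\|O\|\prod_i2\|A_{t_i}\|$. Let $O_n$ be the sum of the pieces with a given $n$. Then $\|O_0\|=\|O\|$. Once $t_1,\dots,t_{i-1}$ are fixed, $K_{t_i}$ must contain one of two given sites. Summing over $t_j,\dots,t_1$ in turn with \eqref{eq:gates}, we obtain
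\[
\sum_{n\ge1}q^{-n}\|O_n\|\le\|O\|\sum_{j\ge1}2^{-j}=\|O\| .\qedhere
\]
\end{proof}

\subsection{The Diagonalizing Unitary}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
By Proposition~\ref{prop:step}, the event that $\theta$ lies in an admissible cube at every scale has probability at least
\[
\exp\Big(-L\sum_{k\ge0}\lambda_k^{-7}\Big)\ge\exp(-\lambda_0^{-5}L)=e^{-\gamma^{c'}L},\qquad c'=10^{-4}.
\]
Fix $\theta$ in this event. The unitaries $U_k=(S_k\cdots S_0)^\dagger$ satisfy $U_k^\dagger HU_k=H^{(k+1)}$. By \eqref{eq:ind}, the off-diagonal part of $H^{(k)}$ tends to zero as $k\to\infty$. Any limit point $U$ of $(U_k)$ therefore diagonalizes $H$.

By \eqref{eq:Abound} and Lemma~\ref{lem:mass}, using $|K|\le2^{|K|}$ and $e^{\mu_k}\ge\lambda_0/2$,
\[
\|A_K^{(k)}\|\le\Big(\lambda_k^{-98}(4/\lambda_0)^{|K|}\Big)^{400}\le\lambda_k^{-1}\lambda_0^{-300|K|}.
\]
Hence, for every $x$,
\[
\sum_{k\ge0}\sum_{K\ni x}\|A_K^{(k)}\|\,q^{-|K|}\le\sum_{k\ge0}\lambda_k^{-1}\sum_{n\ge1}n\lambda_0^{-50n}\le\frac18 .
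\]
Condition \eqref{eq:gates} is unaffected by reversing the order and the signs of the generators, so Lemma~\ref{lem:gates} applies to both $U_k$ and $U_k^\dagger$. Given $O$, pass to a subsequence along which $U_k\to U$ and every $O_n$ and $O_n'$ converges. The supports and the bounds $q^n\|O\|$ persist in the limit, and these bounds allow us to take the limit under the sums over $n$.
\end{proof}

\subsection{Absence of Heat Conduction}

\begin{proof}[Proof of Theorem~\ref{thm:current}]
\emph{Changing the left energy.} Let $G$ be a Hermitian operator on the chain that does not depend on the baths, and let $H_\lft'=H_{B,\lft}+V_{B,\lft}\otimes X_1+G$. The difference $Y=H_\lft-H_\lft'$ does not depend on the baths either. The time average of $\mathrm i[H_\tot,Y](t)$ over $[0,T]$ equals $(Y(T)-Y)/T$, which tends to zero uniformly in $B$. The operators $H_{B,\lft}$ and $H_{B,\rgt}$ drop out of $[H_\lft',H_\tot-H_\lft']$. Therefore
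\begin{equation}\label{eq:cut}
\big|\langle\cur^{(L)}\rangle_{\mathrm{ne}}\big|\le\sup_B\big\|\big[\,V_{B,\lft}\otimes X_1+G,\;V_{B,\rgt}\otimes X_L+H-G\,\big]\big\| .
\end{equation}

\emph{A deterministic bound.} Take $G=\theta_1Z_1+\kappa_1Z_1Z_2$. Since $L\ge3$, only the $W_I$ with $I\cap\{1,2\}\ne\varnothing$ contribute to the commutator. So, for every $\theta$,
\begin{equation}\label{eq:apriori}
\big|\langle\cur^{(L)}\rangle_{\mathrm{ne}}\big|\le C\gamma .
\end{equation}
If $\log L<16$, then $\gamma\le L^{-\frac1{16}\log(1/\gamma)}$ and the first claim follows. We now assume $\log L\ge16$ and put $r=\lfloor\frac1{16}\log L\rfloor\ge\frac1{32}\log L$.

\emph{Finding a localized block.} The chain contains at least $L/\log L$ disjoint blocks $\Gamma=\{u+1,\dots,u+8r\}$. Their Hamiltonians $H^\Gamma=\sum_{I\subset\Gamma}H_I$ are independent and of the form \eqref{eq:H}. Each satisfies the conclusion of Theorem~\ref{thm:local}, with rate $q$, with probability at least $e^{-8r\gamma^{c'}}\ge L^{-\gamma^{c'}}$. Thus at least one of them does, except on an event of probability at most $\exp(-L^{1-\gamma^{c'}}/\log L)$. Fix such a block and its unitary $U$.

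\emph{Splitting the energy of the block.} For operators on $\Gamma$, define $\Pi(O)=U\diag(U^\dagger OU)U^\dagger$. The map $\diag$ does not increase norms or supports. Apply Theorem~\ref{thm:local} twice, truncating each series at $n=r$. This shows that if $O$ is supported in $I$, then $\Pi(O)$ is within $3q^r\|O\|$ of an operator supported in $I_{2r}$. Let
\begin{align*}
F_\lft&=\sum_{I\subset\Gamma,\ \min I\le u+4r}\Pi(H_I),&N_\lft&=V_{B,\lft}\otimes X_1+\sum_{\min I\le u}H_I,\\
F_\rgt&=\sum_{I\subset\Gamma,\ \min I>u+4r}\Pi(H_I),&N_\rgt&=V_{B,\rgt}\otimes X_L+\sum_{\min I>u,\ \max I>u+8r}H_I .
\end{align*}
Then $F_\lft+F_\rgt=\Pi(H^\Gamma)=H^\Gamma$. Also $[F_\lft,F_\rgt]=0$, since $U$ diagonalizes both operators. For $G=F_\lft+\sum_{\min I\le u}H_I$, the commutator in \eqref{eq:cut} is
\begin{equation}\label{eq:three}
[N_\lft+F_\lft,\,N_\rgt+F_\rgt]=[N_\lft,N_\rgt]+[N_\lft,F_\rgt]+[F_\lft,N_\rgt].
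\end{equation}

All four operators have norm at most $CL$. Discard the $H_I$ with $|I|>r+1$, whose norms add up to at most $CL\gamma^r$, and truncate $\Pi$ as above. Up to errors of norm $CLq^r$, we find that
\begin{itemize}
\item $N_\lft$ acts on the left bath and the sites $x\le u+r$;
\item $F_\rgt$ acts on the sites $x>u+2r$;
\item $F_\lft$ acts on the sites $x\le u+7r$;
\item $N_\rgt$ acts on the right bath and the sites $x>u+7r$.
\end{itemize}
In each commutator on the right of \eqref{eq:three}, the two truncated operators have disjoint supports. Hence, for $\gamma_0$ small enough,
\[
\big|\langle\cur^{(L)}\rangle_{\mathrm{ne}}\big|\le CL^2q^r\le CL^{2-\frac1{6400}\log(1/\gamma)}\le CL^{-\frac1{8000}\log(1/\gamma)} .
\]
This is the first claim, with $c=1/1600$.

Using \eqref{eq:apriori} on the exceptional event, we conclude that
\[
\mathbb E\big|L\langle\cur^{(L)}\rangle_{\mathrm{ne}}\big|\le CL^{1-\frac c5\log(1/\gamma)}+CL\exp\Big(-\frac{L^{1-\gamma^{c'}}}{\log L}\Big),
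\]
which tends to zero as $L\to\infty$.
\end{proof}

\end{document}
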